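# The reduced tensor product as a coreflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wasserman proved that the braided tensor categories containing a symmetric fusion category $\mathcal A$ form a symmetric monoidal 2-category under a "reduced tensor product", with unit the Drinfeld centre $Z(\mathcal A)$. We give a short proof. Once lax braided functors are admitted, the reduced product is the universal way to merge the two copies of $\mathcal A$ in $\mathcal C\boxtimes\mathcal D$, and a factor $Z(\mathcal A)$ is invisible to this universal property. All coherence data and axioms then lift from those of $\boxtimes$.

## 1. Introduction

### 1.1 The theorem

Let $k$ be algebraically closed of characteristic zero, and let $\mathcal A$ be a symmetric fusion category over $k$. Categories are essentially small, and categories and functors are $k$-linear. We work in either of two settings.

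* **(K)** Categories are additive and idempotent complete. The product $\mathcal C\boxtimes\mathcal D$ is the Cauchy completion (under sums and retracts) of $\mathcal C\otimes_k\mathcal D$.
* **(R)** Categories have finite colimits. Functors, including tensor products in each variable, are right exact. The product $\boxtimes$ is Kelly's, which equals Deligne's whenever the latter exists [LF].

The objects of the 2-category $\mathbf{BTC}(\mathcal A)$ are braided categories $\mathcal C$ with a strong braided functor $\iota:\mathcal A\to\mathcal C$. Its 1-cells are strong braided functors $F$ with a monoidal isomorphism $u:\iota\Rightarrow F\iota$. Its 2-cells are the monoidal transformations compatible with $u$. We do not assume that $\mathcal C$ is rigid, finite or semisimple, or that $\iota$ is full.

Let $L=\bigoplus_i i^*\boxtimes i$ be the canonical algebra in $\mathcal A\boxtimes\mathcal A$, where $i$ runs over the simple objects. Write
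$$\mathcal C\odot\mathcal D=(\mathcal C\boxtimes\mathcal D)^0_L$$
for the category of local $L$-modules.

**Theorem.** *The following hold in both settings.*

1. *The product $\odot$ makes $\mathbf{BTC}(\mathcal A)$ a symmetric monoidal 2-category with unit $Z(\mathcal A)$.*
2. *Suppose $\mathcal C,\mathcal D$ have finite-dimensional Hom spaces. In (K), $\mathcal C\odot\mathcal D$ is naturally equivalent to Wasserman's reduced tensor product. In (R), it contains his product as a full braided subcategory that generates it under finite colimits.*
3. *If $\mathcal C\boxtimes\mathcal D$ is abelian, Hom-finite, locally finite abelian, or semisimple, then so is $\mathcal C\odot\mathcal D$.*

"Symmetric monoidal" is meant in the bicategorical sense; [St] gives the full definition. This is the main theorem of [W, §4.1].

The two settings are there because of a conflict in the conventions of [W]. Tensor categories there are abelian and Hom-finite, but the product is formed by Cauchy completion, which need not preserve abelianness. For example, take $\mathcal A=\mathrm{Vect}$, and let $\mathcal C=\mathcal D$ be the finite-dimensional modules over $R=k[x]/(x^2)$, with tensor product $\otimes_R$. The Cauchy product consists of the direct sums of the $R\otimes R$-modules $k$, $R\otimes k$, $k\otimes R$ and $R\otimes R$. A kernel of $R\otimes R\to k$ would have to be the radical, which is indecomposable of dimension 3. So this map has no kernel.

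Outside the semisimple case one must therefore drop "abelian" or use Deligne's product. The theorem covers both readings, and every tensor category in the sense of [W] is allowed in both. By part 3, the product in (R) is abelian whenever Deligne's product exists. In particular the structure restricts to locally finite abelian categories. On semisimple categories the two settings agree.

### 1.2 Previous work and what is new

The name of the product is due to Drinfeld, who treated super vector spaces in an unpublished note (see [W]). Lan, Kong and Wen [LKW] used the local-module formula for modular extensions. They proved that the equivalence classes of modular extensions of $\mathcal A$ form an abelian group with unit $Z(\mathcal A)$. For fusion categories and $\mathcal A=\mathrm{Rep}(G)$, one can transport the degreewise product of $G$-crossed braided categories along the equivalence of [DGNO]. Monoidal structures of this kind for pointed $\mathcal A$ are studied in [DGPRZ].

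The only proof of the general theorem that I know is Wasserman's. It constructs a second tensor product on $Z(\mathcal A)$ [W1], proves that the two products form a 2-fold monoidal structure [W2], and develops $Z(\mathcal A)$-crossed braided categories [W3]. It then proves that their 2-category is equivalent to $\mathbf{BTC}(\mathcal A)$ [W].

What is new here is the proof, which replaces those four steps by two universal properties (Propositions 4 and 5). It neither uses nor reproves the equivalence with crossed categories. It needs no enrichment, fibre functor or nondegeneracy, and no coherence cell has to be computed. Sections 2–4 prove parts 1 and 3. Section 5 only matches the two definitions of the product.

The ingredients are classical. For the algebra $L$ see [De, Mü], and for the projector onto local modules see [KO]. The centre is described by modules over a coend in [DS]. That lax braided functors preserve local modules is noted in [Dav]. Section 4 is a form of Day's reflection theorem [Day], which Garner and Shulman proved for monoidal bicategories [GS, §14]. I prove the symmetric version needed here.

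### 1.3 Standard facts

We usually write tensor products by juxtaposition.

**(F1)** The product $\boxtimes$ is a symmetric monoidal structure on categories, with unit $\mathrm{Vect}$. Functors out of $\mathcal C\boxtimes\mathcal D$, and transformations between them, may be defined and compared on pure tensors. Hom spaces between pure tensors are tensor products of Hom spaces. Every object of $\mathcal A\boxtimes\mathcal C$ is a finite sum of pure tensors. For (R), see [LF].

**(F2)** Let $R$ be a separable algebra in a braided category $\mathcal B$, and $\mathcal B_R$ its category of left modules. The action $\rho:Ry\to y$ has a natural $R$-linear section.

If $R$ is commutative, then $\mathcal B_R$ is monoidal under $\otimes_R$, using the right action $\rho\beta_{R,y}^{-1}$. The object $y\otimes_Ry'$ is the retract of $yy'$ cut out by the separability idempotent. A module is *local* if $\rho\beta_{y,R}\beta_{R,y}=\rho$. Local modules form a monoidal subcategory $\mathcal B_R^0$, braided by $\beta$, and its forgetful functor to $\mathcal B$ is lax braided [Pa]. The free module functor is strong braided on the objects that centralize $R$.

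**(F3)** The dimensions $d_i$ of the simple objects of $\mathcal A$ are nonzero, and so is $\Delta=\sum_i d_i^2$ [EGNO, 4.8.4 and 7.21.12].

**(F4)** Let $u:\iota\Rightarrow G$ be a monoidal transformation of functors on $\mathcal A$, with $\iota$ strong and $G$ lax monoidal. Then $\iota(a)G(\mathbf 1)\to G(a)$ is invertible. By the zigzag identities, its inverse is
$$G(a)\to\iota(a)\iota(a^*)G(a)\to\iota(a)G(a^*a)\to\iota(a)G(\mathbf 1).$$
In particular $u$ is invertible if $G$ is strong.

**(F5)** An equivalence in the 2-category of monoidal categories and lax monoidal functors is strong [Ke].

## 2. The canonical algebra

Put $\mathcal S=\mathcal A\boxtimes\mathcal A$, and write $a_1=a\boxtimes\mathbf 1$ and $a_2=\mathbf 1\boxtimes a$. Let $\mathcal B$ be a braided category with a strong braided functor $\mathcal S\to\mathcal B$, which we suppress. In a product such as $ss'y$, with $y\in\mathcal B$, we keep the objects of $\mathcal S$ on the left and permute them silently by the symmetry of $\mathcal S$. We omit identity morphisms.

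Let $m_s=\beta_{y,s}\beta_{s,y}\in\mathrm{Aut}(sy)$ be the monodromy. It is natural in $s$ and $y$. Since $\mathcal S$ is symmetric, the hexagon axioms show that
$$m_{ss'}=m_sm_{s'},\qquad\text{and $m_s$ commutes with every morphism } s'y\to s''y'. \tag{1}$$

The object $L$ is the coend $\int^a a_1^*a_2$, so it comes with a natural family $\kappa_a:a_2\to a_1L$. Since this coend is a finite direct sum, its universal property persists in $\mathcal B$:
$$\rho\mapsto(\rho\kappa_a)_a\ \text{ is a bijection from $\mathcal B(Ly,y')$ to natural families } a_2y\to a_1y'. \tag{2}$$
The unit of $L$ is $\kappa_{\mathbf 1}$, and its product $\mu$ is defined by $\mu\kappa_a\kappa_b=\kappa_{ab}$. Naturality of $\kappa$ for the associator, unitors and symmetry of $\mathcal A$ makes $L$ a commutative algebra.

**Lemma 1.** *The algebra $L$ is separable, with separability idempotent $p=\Delta^{-1}\sum_i d_ip_i$, where*
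$$p_i:\ \mathbf 1\xrightarrow{\mathrm{coev}}i_2i_2^*\xrightarrow{\kappa_i\kappa_{i^*}}i_1i_1^*LL\xrightarrow{\mathrm{ev}}LL .$$

*Proof.* The map $p_i$ is the coevaluation of the summand $i^*\boxtimes i$. Let $\varepsilon:L\to\mathbf 1$ be the projection. Then $\varepsilon\kappa_a:a_2\to a_1$ is projection onto the $\mathbf 1$-isotypic part of $a$, followed by its inclusion. So for simple $i,j$, the map $\varepsilon\mu\kappa_i\kappa_j$ is $d_i^{-1}\,\mathrm{coev}\circ\mathrm{ev}$ if $j=i^*$, and zero otherwise.

The invariant pairing $\varepsilon\mu$ is therefore nondegenerate, with copairing $\sum_i d_ip_i$. As in any Frobenius algebra, left and right multiplication by $L$ agree on the copairing. Finally, naturality of $\kappa$ gives $\mu p_i=d_i\kappa_{\mathbf 1}$, so $\mu p$ is the unit. ∎

Call a natural family $(e_a)$ *multiplicative* if $e_{\mathbf 1}=1$ and $e_{ab}=e_ae_b$.

**Lemma 2.**

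(a) *$L$-module structures $\rho$ on $y$ correspond to multiplicative families $e_a=\rho\kappa_a:a_2y\to a_1y$. The $L$-linear maps are those commuting with all $e_a$. Each $e_a$ is invertible, and $e_ae_b=e_be_a$.*

(b) *A module is local if and only if $m_{a_1}e_a=e_am_{a_2}$ for all $a$.*

(c) *With $\mathrm{tr}$ denoting partial trace,*
$$\pi=\Delta^{-1}\sum_i d_i\,\mathrm{tr}_{i_1}\!\big(m_{i_1}^{-1}\,e_i\,m_{i_2}\,e_i^{-1}\big) \tag{3}$$
*is a natural idempotent on $\mathcal B_L$, and $y$ is local if and only if $\pi_y=1$. Hence $\mathcal B_L^0$ is a direct summand of the category $\mathcal B_L$.*

*Proof.* (a) The first two claims follow from (2) and the definition of $\mu$. Naturality for the symmetry gives $e_ae_b=e_be_a$. Naturality for $\mathrm{ev}$ and $\mathrm{coev}$ shows that the transpose of $e_{a^*}$ is inverse to $e_a$.

(b) Naturality of the monodromy gives $m_{a_1}m_L\kappa_a=\kappa_am_{a_2}$. So, by (1), the map $\rho'=\rho m_L$ corresponds to the family $e_a'=m_{a_1}^{-1}e_am_{a_2}$. Locality means $\rho'=\rho$.

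(c) By (1) and (a), the family $e'$ is multiplicative and commutes with $e$. Thus $\rho'$ and $\rho$ make $y$ a module over the commutative algebra $LL$, naturally in $y$. The element $p_i$ acts by
$$\mathrm{ev}\circ e_i'e_{i^*}\circ\mathrm{coev}=\mathrm{tr}_{i_1}(e_i'e_i^{-1}),$$
so $\pi$ is the action of the idempotent $p$. The two actions agree on the image of $\pi$, because the two multiplications by $L$ agree on $p$. Conversely, if $\rho'=\rho$, then $p$ acts as the unit $\mu p$ does. ∎

**Lemma 3.** *For a separable algebra $R$ in $\mathcal B$, the functor $\mathcal B_R\boxtimes\mathcal D\to(\mathcal B\boxtimes\mathcal D)_{R\boxtimes\mathbf 1}$ is an equivalence for every braided $\mathcal D$. For $R=L$ it restricts to a braided equivalence $\mathcal B^0_L\boxtimes\mathcal D\simeq(\mathcal B\boxtimes\mathcal D)^0_L$.*

*Proof.* Apply $-\boxtimes\mathcal D$ to the free–forgetful adjunction of $\mathcal B_R$. The resulting adjunction has monad $(R\boxtimes\mathbf 1)\otimes-$, and its counit splits by (F2). Our functor is its comparison functor, so it is bijective on morphisms between free objects. On both sides idempotents split and every object is a retract of a free one. Hence the functor is an equivalence.

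For $R=L$ it matches the local summands, because $\pi_{y\boxtimes d}=\pi_y\boxtimes 1_d$. It is braided monoidal via $(y\boxtimes d)\otimes_L(y'\boxtimes d')=(y\otimes_Ly')\boxtimes dd'$. ∎

## 3. Two universal properties

Define a 2-category $\mathbf M$ of *marked categories* as follows.

* An object is a braided category $\mathcal B$ with a finite, possibly empty, family of strong braided functors $\iota_j:\mathcal A\to\mathcal B$, $j\in J$, whose images centralize each other. We call these functors markings and write $a_j=\iota_j(a)$.
* A 1-cell $(\mathcal B,J)\to(\mathcal B',J')$ is a **lax** braided functor $F$, a map $f:J'\to J$, and monoidal transformations $u_j:\iota_j'\Rightarrow F\iota_{f(j)}$ for $j\in J'$. The $u_j$ need not be invertible.
* A 2-cell, between 1-cells with the same $f$, is a monoidal transformation compatible with the $u_j$.

The product $\boxtimes$ makes $\mathbf M$ symmetric monoidal. Braidings and lax structures are taken componentwise, and the markings of a product are the disjoint union of the markings of its factors. The unit is $\mathrm{Vect}$ with no markings. The structure cells are those of (F1). On pure tensors they only rebracket factors, permute them, or insert and remove the unit, so they respect all the structure. The axioms are equalities of underlying natural transformations, so they still hold.

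Let $\mathbf E\subset\mathbf M$ be the full sub-2-category of objects with exactly one marking. By (F4), $\mathbf{BTC}(\mathcal A)$ is obtained from $\mathbf E$ by keeping only the strong functors.

Call a 1-cell $\mathcal B\to\mathcal B'$ a *weak equivalence* if $\mathbf M(\mathcal X,\mathcal B)\to\mathbf M(\mathcal X,\mathcal B')$ is an equivalence for every $\mathcal X\in\mathbf E$. Weak equivalences include the equivalences and satisfy two-out-of-three.

### 3.1 Merging two markings

Suppose that two of the markings of $\mathcal B$ are labelled $1$ and $2$. Together they give a strong braided functor $\mathcal S\to\mathcal B$. Mark $\mathcal B_L^0$ by the functors $a\mapsto a_jL$ for $j\ne2$. The forgetful functor becomes a 1-cell
$$U:\mathcal B_L^0\to\mathcal B .$$
Its index map sends $2$ to $1$ and fixes the other indices. Its transformations are the units $a_j\to a_jL$ for $j\neq2$, and $\kappa_a:a_2\to a_1L$. In particular $\mathcal C\odot\mathcal D$ is an object of $\mathbf E$.

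**Proposition 4.** *The 1-cell $U$ is a weak equivalence, and so is $U\boxtimes\mathcal D$ for every $\mathcal D\in\mathbf M$.*

*Proof.* By Lemma 3, $U\boxtimes\mathcal D$ is equivalent to the 1-cell $U$ for $\mathcal B\boxtimes\mathcal D$. So it suffices to treat $U$. Fix $\mathcal X\in\mathbf E$ and suppress its marking.

Let $F:\mathcal X\to\mathcal B$ be lax braided. Its axioms say that $K=F(\mathbf 1)$ is a commutative algebra, that each $F(x)$ is a local $K$-module, and that the maps $F(x)F(x')\to F(xx')$ are $K$-bilinear. So lifting $F$ to a lax braided functor into $\mathcal B_L^0$ amounts to choosing the unit constraint of the lift, which is an algebra map $\varphi:L\to K$. A monoidal transformation $\alpha$ lifts exactly when $\alpha_{\mathbf 1}\varphi=\varphi'$. Also, $L$-linear monoidal transformations $a_jL\to F(a)$ are the same as monoidal transformations $u_j:a_j\to F(a)$.

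A 1-cell $\mathcal X\to\mathcal B_L^0$ is therefore a triple $(F,(u_j)_{j\ne2},\varphi)$. Composing with $U$ keeps $F$ and these $u_j$, and replaces $\varphi$ by the transformation
$$u^\varphi_a:\ a_2\xrightarrow{\kappa_a}a_1L\xrightarrow{\varphi}a_1K\xrightarrow{\ell_a}F(a).$$
Here $\ell_a$ is induced by $u_1$, and it is invertible by (F4). By (2), the map $\varphi\mapsto u^\varphi$ is a bijection from all morphisms $L\to K$ to all natural families $a_2\to F(a)$.

Since $F$ is braided and $u_1$ is monoidal, the product of $u_a^\varphi$ and $u_b^\varphi$ under $F(a)F(b)\to F(ab)$ is
$$\ell_{ab}\circ\mu_K(\varphi\otimes\varphi)\circ\kappa_a\kappa_b .$$
On the other hand,
$$u^\varphi_{ab}=\ell_{ab}\circ\varphi\mu\circ\kappa_a\kappa_b,\qquad u^\varphi_{\mathbf 1}=\varphi\kappa_{\mathbf 1}.$$
By (2) again, $u^\varphi$ is monoidal if and only if $\varphi$ is an algebra map.

Finally, a monoidal transformation $\alpha$ compatible with $u_1$ commutes with $\ell$. It therefore carries $u^\varphi$ to $u^{\varphi'}$ exactly when $\alpha_{\mathbf 1}\varphi=\varphi'$. Thus $\mathbf M(\mathcal X,U)$ is an isomorphism of categories. ∎

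### 3.2 Cancelling the centre

The objects of $\mathcal Z=Z(\mathcal A)$ are objects $z\in\mathcal A$ with a half-braiding $h_a:az\to za$, and its braiding is $\beta_{w,z}=h_w$. It is marked by giving each object of $\mathcal A$ the symmetry as its half-braiding.

The functor $\Gamma(z)=\mathcal A(\mathbf 1,z)$ is lax monoidal. It is braided, because naturality of $h$ gives $h_w(f\otimes g)=g\otimes f$ for $f:\mathbf 1\to w$ and $g:\mathbf 1\to z$. So it is a 1-cell $\Gamma:\mathcal Z\to\mathrm{Vect}$ of $\mathbf M$.

**Proposition 5.** *If $\mathcal C\in\mathbf M$ has at least one marking, then $\Gamma\boxtimes\mathcal C:\mathcal Z\boxtimes\mathcal C\to\mathcal C$ is a weak equivalence.*

*Proof.* If $\mathcal C$ has two or more markings, Proposition 4 and two-out-of-three let us replace it by $\mathcal C_L^0$. So assume $\mathcal C\in\mathbf E$. It then suffices to show that the 1-cell
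$$\lambda=(\Gamma\boxtimes\mathcal C)\,U:\ \mathcal Z\odot\mathcal C\to\mathcal C$$
is an equivalence in $\mathbf E$. By (F4), we need only show that it is an equivalence of categories and is strong. It factors as
$$(\mathcal Z\boxtimes\mathcal C)^0_L\xrightarrow{\ \Phi\ }(\mathcal A\boxtimes\mathcal C)_L\xrightarrow{\ \gamma\ }\mathcal C,$$
where $\Phi$ forgets the half-braiding and $\gamma$ applies $\mathcal A(\mathbf 1,-)\boxtimes\mathcal C$.

*The functor $\Phi$ is an equivalence.* Composing with the symmetry turns half-braidings on $z$ into multiplicative families $t_a\in\mathrm{End}(az)$. Here $t_a$ is the monodromy of $a$ with $z$ in $\mathcal Z$. Lemma 2(a), applied to $\otimes:\mathcal S\to\mathcal A$, thus gives $\mathcal Z=\mathcal A_H$, where the separable algebra $H$ is the image of $L$.

By Lemma 3, $\mathcal Z\boxtimes\mathcal C$ is then the category of pairs $(y,t)$, with $y\in\mathcal A\boxtimes\mathcal C$ and $t_a\in\mathrm{End}(a_1y)$ multiplicative. For $s\in\mathcal S$ we have $s(y,t)=(sy,t)$. The monodromy of $(y,t)$ with $a_1$ is $t_a$, and its monodromy with $a_2$ is that of $y$. These statements are clear on pure tensors, which suffices by (F1).

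By Lemma 2, a lift of an $L$-module $(y,e)$ along $\Phi$ is a multiplicative family $t$ that commutes with $e$ and satisfies $t_ae_a=e_am_{a_2}$. This forces
$$t_a=e_a\,m_{a_2}\,e_a^{-1}.$$
By (1) and Lemma 2(a), this family is multiplicative, commutes with $e$, and commutes with all $L$-linear maps. So objects and morphisms lift uniquely.

*The functor $\gamma$ is an equivalence.* Its left adjoint is $c\mapsto L(\mathbf 1\boxtimes c)$. The unit $c\to\bigoplus_i\mathcal A(\mathbf 1,i^*)\otimes ic$ is invertible, so the left adjoint is fully faithful. The isomorphism $e_a$ gives $L(\mathbf 1\boxtimes ac)\cong L(a\boxtimes c)$. Hence the essential image contains all free modules. It is closed under retracts, so it contains all modules.

*The functor $\lambda$ is strong.* Its unit constraint is the isomorphism $\mathbf 1\to\gamma(L)$. Let $y,y'$ be local modules, and regard $y$, $y'$ and $y\otimes_Ly'$ as objects of $\mathcal A\boxtimes\mathcal C$. The counit $L(\mathbf 1\boxtimes\gamma y')\to y'$ is invertible, so $y(\mathbf 1\boxtimes\gamma y')\to y\otimes_Ly'$ is invertible. Applying $\gamma$ to this map gives the tensor constraint $(\gamma y)(\gamma y')\to\gamma(y\otimes_Ly')$. ∎

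## 4. Proof of parts 1 and 3

The rest of part 1 is formal: we lift the symmetric monoidal structure of $\mathbf M$ along $U$ and $\Gamma$.

**Lifting.** Let $\mathbf P$ be the 2-category whose objects are the 1-cells $q:E\to B$ of $\mathbf M$ with $E\in\mathbf E$. A 1-cell $q\to q'$ consists of $\hat f:E\to E'$, $f:B\to B'$ and an isomorphism $q'\hat f\cong fq$. A 2-cell is a compatible pair of 2-cells. Call the projections to $\mathbf E$ and $\mathbf M$ the *top* and the *bottom*. The definition of weak equivalence gives:

> $(\star)$ If $q'$ is a weak equivalence, then the bottom functor $\mathbf P(q,q')\to\mathbf M(B,B')$ is surjective on objects and fully faithful.

So when the targets are weak equivalences, 1-cells lift, 2-cells lift uniquely, and equations between 2-cells can be tested at the bottom. Consequently pseudofunctors, pseudonatural transformations and modifications lift too.

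**The product.** Lift $\boxtimes:\mathbf E^2\to\mathbf M$ along the weak equivalences $U:\mathcal C\odot\mathcal D\to\mathcal C\boxtimes\mathcal D$. This makes $\odot$ a pseudofunctor and $U$ pseudonatural. Hence
$$q*q'=(q\boxtimes q')\circ U:\ E\odot E'\to B\boxtimes B'$$
is a pseudofunctor $\mathbf P^2\to\mathbf P$ with top $\odot$ and bottom $\boxtimes$.

A *word* is a bracketed product of $n\ge1$ distinct variables and any number of units. The structure cells and axioms of a symmetric monoidal bicategory have only such words as sources and targets. Evaluate a word $w$ using $(\odot,\mathcal Z)$, $(\boxtimes,\mathrm{Vect})$ or $(*,\Gamma)$ to obtain pseudofunctors $w_\odot$, $w_\boxtimes$ and $w_*$. For $E\in\mathbf E^n$, put
$$U_w=w_*(1_{E_1},\dots,1_{E_n}):\ w_\odot(E)\to w_\boxtimes(E).$$

Up to equivalence, $U_w$ is a composite of 1-cells $U\boxtimes\mathcal D$ and $\Gamma\boxtimes\mathcal D$. In the latter, $\mathcal D$ contains a variable and so has a marking. By Propositions 4 and 5, **every $U_w$ is a weak equivalence**. For a general tuple $q\in\mathbf P^n$, pseudofunctoriality of $\boxtimes$ gives $w_*(q)\cong w_\boxtimes(q)\circ U_w$, pseudonaturally in $q$.

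**The structural transformations.** Let $\tau:v_\boxtimes\to w_\boxtimes$ be the associator, a unitor or the braiding of $\mathbf M$, or an adjoint inverse of one of these. Lift its restriction to $\mathbf E^n$ to a pseudonatural transformation $U_v\to U_w$, and let $\hat\tau$ be the top. For a tuple $q:E\to B$, paste the lifting square with the pseudonaturality square of $\tau$:
$$\begin{array}{ccccc}
v_\odot(E)&\longrightarrow&v_\boxtimes(E)&\longrightarrow&v_\boxtimes(B)\\
\downarrow\hat\tau&&\downarrow\tau&&\downarrow\tau\\
w_\odot(E)&\longrightarrow&w_\boxtimes(E)&\longrightarrow&w_\boxtimes(B).
\end{array}$$
This gives a pseudonatural transformation $\tau_*:v_*\to w_*$ with top $\hat\tau$ and bottom $\tau$.

**The structural modifications.** Let $\omega$ be one of the remaining data of $\mathbf M$: the pentagonator, a 2-unitor, a hexagonator, the syllepsis, or a unit or counit of one of the adjoint equivalences. It is an invertible modification between two transformations $v_\boxtimes\to w_\boxtimes$ built from the $\tau$'s. Build the same two transformations from the $\tau_*$'s.

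By $(\star)$, $\omega$ lifts uniquely to an invertible modification $\omega_*$ between them, defined on all tuples $q$ for which $w_*(q)$ is a weak equivalence. Let $\hat\omega_E$ be the top of its component at $1_E=(1_{E_1},\dots,1_{E_n})$. The component at any such $q:E\to B$ also has top $\hat\omega_E$. This follows from the modification axiom for the 1-cell $(1_E,q):1_E\to q$, whose top is an identity.

**The axioms.** Each axiom equates two pastings of the $\omega$'s, the pseudonaturality cells of the $\tau$'s, and the constraints of the product. Form both pastings in $\mathbf P$, at a tuple $1_E$. They are parallel 2-cells in some $\mathbf P(U_v,U_w)$. Their bottoms agree because $\mathbf M$ satisfies the axiom, so they are equal by $(\star)$. Their tops are the two sides of the same axiom for $(\odot,\mathcal Z,\hat\tau,\hat\omega)$. Hence $\mathbf E$ is symmetric monoidal.

**Strong functors.** The components of each $\hat\tau$ are equivalences, so they are strong by (F5). Suppose $F$ and $G$ are strong 1-cells. Then $F\boxtimes G$ is strong braided and commutes with the functors from $\mathcal S$ up to monoidal isomorphism. It therefore preserves $L$, local modules and $\otimes_L$, and so it has a strong lift. Lifts are unique up to isomorphism, so $F\odot G$ is strong. The structure thus restricts to $\mathbf{BTC}(\mathcal A)$, which proves part 1.

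**Part 3.** The forgetful functor $\mathcal B_L\to\mathcal B$ is faithful, so $\mathcal B_L$ inherits Hom-finiteness. If $\mathcal B$ is abelian, then $L\otimes-$ is exact because $L$ is dualizable. So $\mathcal B_L$ is abelian with exact forgetful functor, and it inherits finite length. It inherits semisimplicity because $L$ is separable. All these properties pass to the direct summand $\mathcal B_L^0$. ∎

## 5. Proof of part 2

### 5.1 Wasserman's definition

We first spell out the definition in [W, §§2 and 4.1] and [W3, §2]. Let $[c,c']\in\mathcal A$ represent $a\mapsto\mathcal C(ac,c')$. Let $\mathcal N$ be the category with objects $x=c\boxtimes d$ and morphisms
$$\mathcal N(x,x')=\mathcal A(\mathbf 1,zz'),\qquad z=[c,c'],\quad z'=[d,d'].$$
Its morphisms are represented by triples $\langle\eta,f,g\rangle$, with $\eta:\mathbf 1\to ab$, $f:ac\to c'$ and $g:bd\to d'$. They are composed and tensored componentwise, the $\eta$'s being multiplied using the symmetry of $\mathcal A$. In a tensor product, an object $a\in\mathcal A$ is moved past $c$ by $\beta_{a,c}$.

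Wasserman gives $z$ the half-braiding whose family $t_a$ is postcomposition with the inverse monodromy on $az=[c,ac']$. Likewise $z'$ has a family $t'$. His hom-object $z\otimes_sz'$ is the image of
$$\Pi=\Delta^{-1}\sum_id_i\,\mathrm{tr}_i\big(t_i\,t_i'^{-1}\big)\in\mathrm{End}(zz'), \tag{4}$$
and his de-enrichment applies $\mathcal A(\mathbf 1,-)$ to the underlying object.

His product is thus the Cauchy completion of the category with the objects of $\mathcal N$ and morphism spaces $\Pi\,\mathcal N(x,x')$. Identities, composites, tensor products of morphisms and braidings are the componentwise ones, followed by $\Pi$. The tensor product of two objects is the image of the tensor product of their identities. The functor from $\mathcal A$ is $a\mapsto a\boxtimes\mathbf 1$.

### 5.2 The comparison

Define $T:\mathcal N\to(\mathcal C\boxtimes\mathcal D)_L$ by $Tx=Lx$ and
$$T\langle\eta,f,g\rangle:\ Lx\xrightarrow{\eta}a_2b_2Lx\xrightarrow{e_a}a_1b_2Lx\xrightarrow{f\boxtimes g}Lx'.$$
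This is well defined because $e$ is natural. It preserves composition because $e$ is multiplicative and commutes with $L$-linear maps. Taking $\eta=\mathrm{coev}_i$ shows that on morphisms $T$ is the duality isomorphism
$$\bigoplus_i\mathcal C(ic,c')\otimes\mathcal D(i^*d,d')\ \cong\ \mathrm{Hom}(x,Lx')=\mathrm{Hom}_L(Lx,Lx').$$
So $T$ is fully faithful.

The functor $T$ is monoidal via $Lx\otimes_LLx'=Lxx'$. Tensoring a morphism with an identity on the right is clearly preserved. For an identity on the left, consider any map $\mathbf 1\to Ls$ with $s\in\mathcal S$. Inserting it to the right of $x$ and applying $\beta_{L,x}^{-1}$ is the same, by naturality, as inserting it to the left and applying $\beta_{s,x}$. For $s=a_1b_2$, these are the rules for $\otimes_L$ and for $\mathcal N$ respectively.

Next we compare the projectors. The functor $T$ identifies
$$\mathcal A(a,azz')=\mathcal N(a_1x,a_1x')\cong\mathrm{Hom}_L(a_1Lx,a_1Lx').$$
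Under this identification, $t_a$ is postcomposition with $m_{a_1}^{-1}$. Moving $a$ from the second factor to the first is the isomorphism $\langle\mathrm{coev},1,\mathrm{ev}\rangle:a_2x'\to a_1x'$, and $T$ sends it to $e_a$ by the zigzag identity. So $t_a'$ is postcomposition with $e_am_{a_2}^{-1}e_a^{-1}$. Comparing (4) with (3) gives
$$T(\Pi\xi)=\pi\circ T(\xi)\qquad\text{for all }\xi\in\mathcal N(x,x').$$

Let $Px$ be the image of $\pi$ on $Lx$. Since $\pi$ is a natural idempotent, $T$ identifies $\Pi\,\mathcal N(x,x')$ with $\mathrm{Hom}_L(Px,Px')$. Composites and tensor products of these morphisms factor through local modules, so a further application of $\Pi$ does not change them. We obtain a fully faithful monoidal functor $x\mapsto Px$ from Wasserman's product to $\mathcal C\odot\mathcal D$. It sends $a\boxtimes\mathbf 1$ to $a_1L$.

This functor is braided. Indeed, by naturality of $\beta$ along $x\to Px$ and $x'\to Px'$, the projection $Lxx'\to Px\otimes_LPx'$ intertwines the componentwise braiding $L\beta_{x,x'}$ with the braiding of local modules. The comparison is also natural in $\mathcal C$ and $\mathcal D$: on both sides strong 1-cells and 2-cells act componentwise, and they preserve $L$, $e$ and $m$.

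Finally, every local module is a retract of the local part of a free module. In (K), every object of $\mathcal C\boxtimes\mathcal D$ is a retract of a sum of pure tensors, so our functor is an equivalence. In (R), pure tensors generate $\mathcal C\boxtimes\mathcal D$ under finite colimits, so the objects $Px$ generate $\mathcal C\odot\mathcal D$. ∎
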